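\documentclass[oneside,english,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{A Criterion for the Relevance of Disorder in the Persistence of Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quenched probability $P_n$ that a random walk in an i.i.d.\ time-random environment stays non-negative for $n$ steps. We find a necessary and sufficient condition, explicit in the law of one step, for $P_n=n^{o(1)}\E P_n$. We assume no moment of the steps and no scaling limit, only that the sign of the walk does not degenerate. For a walk $B$ above a quenched walk $W$, the condition says that $\pp(B_k\geq W_k|W)$ is asymptotically deterministic in logarithmic average.

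In particular, let $B,W$ be independent copies of any random walk with atomless steps. We show that almost surely $n^{-1-o(1)}\leq\pp(\forall_{k\leq n}B_k\geq W_k|W)\leq n^{-1/2-c}$ for large $n$, where $c>0$ is universal.
\end{abstract}

\section{Introduction and main results}

Let $\{S_n\}_{n\geq0}$ be a random walk. By the work of Sparre Andersen \cite{SA} and Spitzer \cite{Sp}, if $\pp(S_k\geq0)\to\rho\in(0,1)$ then
\[
 \pp(\forall_{k\leq n}S_k\geq0)=n^{-(1-\rho)+o(1)}.
\]
Nothing else about the steps is needed to find the persistence exponent $1-\rho$. See \cite{AS} for a survey of such exponents.

The picture changes when a part of the randomness is frozen. Mallein and Mi\l{}o\'s \cite{MM} considered $S=B-W$, with $B,W$ independent centered walks having exponential moments. They proved that conditionally on the wall $W$ the persistence exponent is strictly larger than $1/2$, unless $W\equiv0$. In the language of disordered systems, the disorder is \emph{relevant}. Their proof compares the walks with Brownian motions, and so it does not leave the Gaussian class.

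In this paper we determine when the disorder is relevant, in a generality close to that of classical fluctuation theory. Informally, it is irrelevant exactly when the quenched law of $S_k$ is close to the averaged one on most logarithmic scales. We state the criterion for a general environment and then specialize it to walls and to symmetric steps.

\subsection{Random walk in random environment}

Let $\mu=\{\mu_i\}_{i\geq1}$ be i.i.d.\ random probability measures on $\R$. Given $\mu$, let $X_1,X_2,\ldots$ be independent, with $X_i$ of law $\mu_i$, and set $S_n:=X_1+\dots+X_n$. We write $\pp^\mu,\E^\mu$ for the quenched law and expectation. Under the annealed law $\pp$ the process $S$ is an ordinary random walk. For $x\geq0$ we define
\[
 P_n(x):=\pp^\mu(\forall_{k\leq n}\,x+S_k\geq0),\qquad q_n(x):=\E P_n(x),\qquad p_k:=\pp^\mu(S_k\geq0).
\]
We use two assumptions, both of which concern only the sign of $S_k$.
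\begin{description}
\item[(A1)] There is $\epsilon\in(0,1/2]$ such that $\epsilon\leq\pp(S_k\geq0)\leq1-\epsilon$ for all $k\geq1$.
\item[(A2)] We have $\sup_k\E(\log p_k)^2<+\infty$.
\end{description}
Assumption (A1) holds whenever $\pp(S_k\geq0)\to\rho\in(0,1)$. Assumption (A2) is used only to bound $P_n$ from below. Some condition of this kind is needed, since otherwise $P_n$ may vanish.

We measure the disorder at time scale $k$ in two ways. The first is the distance between the quenched and the annealed law,
\[
 d_k:=\sup_{z\in\R}\E\left|\pp^\mu(S_k\geq z)-\pp(S_k\geq z)\right|.
\]
The second involves only one step. Let $\chi(z):=\max(-1,\min(z,1))$ and
\[
 T(x):=1/\E\chi(X_1/x)^2\quad\text{for }x>0,\qquad T(0):=1/\pp(X_1\neq0).
\]
One should think of $T(x)$ as the time needed to travel the distance $x$. For $k>T(0)$ there is a unique $r_k>0$ with $T(r_k)=k$, and we set
\[
 g_k:=k\,\E\Big[\big(\E^\mu\chi(X_1/r_k)\big)^2+\big(\E^\mu[\chi(X_1/r_k)^2]\big)^2\Big]\in[0,2].
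\]
For $k\leq T(0)$ we put $r_k=g_k=0$. The first term of $g_k$ detects a random drift. The second detects times at which the environment makes a large jump likely. Finally, for a sequence $e=\{e_k\}$ and $n\geq2$ we write
\[
 \bar e(n):=\frac1{\log n}\sum_{k\leq n}\frac{e_k}{k}.
\]

\begin{thm}\label{thm:main}
Assume (A1) and (A2), and let $x\geq0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The disorder is irrelevant, that is $P_n(x)=n^{o(1)}q_n(x)$ almost surely.
\item[(ii)] $\lim_{n\to+\infty}\bar g(n)=0$.
\item[(iii)] $\lim_{n\to+\infty}\bar d(n)=0$.
\end{enumerate}
\end{thm}

When the criterion fails we obtain a polynomial gap, uniformly over all environments.

\begin{thm}\label{thm:gap}
Assume (A1) and let $\delta>0$. There exist $c,C>0$, depending only on $\epsilon$ and $\delta$, such that for all $x\geq0$ and all $n\geq2$ with $\max(\bar g(n),\bar d(n))\geq\delta$,
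\begin{equation}\label{eq:gap}
 \E\sqrt{P_n(x)/q_n(x)}\leq C\sqrt{T(x)}\,n^{-c}.
\end{equation}
\end{thm}

\begin{rem}
Suppose that $\E X_1=0$ and $0<\E X_1^2<+\infty$. Then $r_k^2\sim k\E X_1^2$, and dominated convergence gives $g_k\to\Var(\E^\mu X_1)/\E X_1^2$. Thus (ii) holds if and only if the quenched walk is centered. This is the dichotomy found in \cite{MM} under exponential moments.
\end{rem}

\subsection{Random walk over random walk}

Let $B,W$ be independent random walks. Conditionally on $W$, the process $S=B-W$ is a random walk in random environment, with $p_k=\pp(B_k\geq W_k|W)$. Here the criterion becomes a quenched version of Spitzer's condition.

\begin{thm}\label{thm:wall}
Assume that $S=B-W$ satisfies (A1) and (A2), and let $x\geq0$. Then
\[
 \pp(\forall_{k\leq n}\,x+B_k\geq W_k|W)=n^{o(1)}\,\pp(\forall_{k\leq n}\,x+B_k\geq W_k)\quad\text{a.s.}
\]
if and only if
\[
 \sum_{k\leq n}\frac1k\Var\big(\pp(B_k\geq W_k|W)\big)=o(\log n).
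\]
The ``only if'' part does not require (A2).
\end{thm}

\begin{rem}
Let $B,W$ have symmetric stable steps of indices $\alpha_B,\alpha_W\in(0,2]$. Then $p_k$ has the law of $\pp(B_1\geq k^{1/\alpha_W-1/\alpha_B}W_1|W)$. If $\alpha_B<\alpha_W$, this variable tends to $1/2$ and is at least $c(1+|W_1|)^{-\alpha_B}$. Otherwise its variance stays away from $0$. Hence the wall is relevant exactly when $\alpha_W\leq\alpha_B$.
\end{rem}

If $B_1$ and $W_1$ have the same atomless law, then $q_n(0)=\binom{2n}{n}4^{-n}$, whatever this law is. The effect of freezing $W$ turns out to be distribution-free as well.

\begin{cor}\label{cor:copies}
There is a universal constant $c>0$ with the following property. If $B,W$ are independent copies of a random walk with atomless steps, then almost surely, for large $n$,
\[
 n^{-1-o(1)}\leq\pp(\forall_{k\leq n}B_k\geq W_k|W)\leq n^{-1/2-c}.
\]
\end{cor}

\subsection{Symmetric environments}

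In a general environment the variables $p_k$ do not decide relevance. The disorder can be relevant even if every quenched step is symmetric.

\begin{cor}\label{cor:sym}
Suppose that $\mu_1$ is a.s.\ symmetric and $\pp(X_1\neq0)>0$. Then (A1) and (A2) hold, and almost surely
\[
 n^{-\log2-o(1)}\leq P_n(0)\leq n^{-1/2+o(1)}.
\]
Suppose further that $\mu_i=(\delta_{\xi_i}+\delta_{-\xi_i})/2$ with $\xi_i>0$. If $\xi_1$ is in the domain of attraction of the normal law, then $P_n(0)=n^{-1/2+o(1)}$ a.s. If the tail of $\xi_1$ is regularly varying with index $-\alpha\in(-2,0]$, then for some $c>0$ we have a.s.\ $P_n(0)\leq n^{-1/2-c}$ for large $n$.
\end{cor}

\subsection{Related works and motivations}

Our starting point is \cite{MM}. The quenched exponent found there governs the logarithmic correction for the maximum of a branching random walk in a time-random environment \cite{MM2}; see \cite{Kr} for tightness. On the irrelevant side, Denisov, Sakhanenko and Wachtel \cite{DSW} treat independent centered steps under the Lindeberg condition. Following their approach, Hong and Liang \cite{HL} obtain exact asymptotics of order $n^{-1/2}$ for quenched centered walks with more than two moments. Deterministic boundaries for asymptotically stable processes are studied in \cite{AK,DSW2}. All these works rely on a scaling limit. We do not know of an earlier criterion for relevance in this model outside the Gaussian class. Theorem \ref{thm:main} plays for persistence the role that the Harris criterion \cite{Ha} plays for critical phenomena.

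Several of our tools are classical. The function $T$ is a variant of the one of Pruitt \cite{Pr}, and Lemma \ref{lem:V} is close to the estimates of \cite{KMR} for L\'evy processes. We use the walk conditioned to stay non-negative \cite{BD}. Deriving a gap from a fractional moment bound on a finite scale is an idea from pinning models \cite{DGLT}. The main new step is Lemma \ref{lem:trials}. It shows that each single scale with $g_k\geq\delta$ leaves a detectable trace in the environment of the conditioned walk, with no information about the other scales.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains estimates for the annealed walk and a convex version of Spitzer's combinatorial lemma. In Section \ref{sec:irr} we bound $P_n$ from below when $\bar d(n)\to0$. In Section \ref{sec:rel} we prove \eqref{eq:gap} when $\bar g(n)\geq\delta$. Section \ref{sec:proofs} compares the measures of disorder and completes the proofs. Section \ref{sec:open} lists open questions.

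\section{Preliminaries and Technical Results}\label{sec:prelim}

From now on (A1) is in force. Unless stated otherwise, $c,C$ are positive constants which depend only on $\epsilon$ and may change from line to line. We set $\F_n:=\sigma(\mu_i,X_i:i\leq n)$ and $\tau_x:=\min\{n:x+S_n<0\}$. The steps are independent under both $\pp$ and $\pp^\mu$. Thus the FKG inequality holds under both laws: events which are increasing in the steps are positively correlated.

\subsection{Logarithmic averages}

An \emph{octave} is an interval $[2^j,2^{j+1})$ with $j\geq0$. Let $e,e'$ be sequences in $[0,2]$. We say that $e'$ \emph{controls} $e$ if for every $\delta>0$ there are $L\geq1$ and $\delta'>0$ such that, for large $\ell$,
\[
 e_\ell\geq\delta\quad\Longrightarrow\quad e'_k\geq\delta'\ \text{ for all integers }k\in[\ell/(2L),\ell/L].
\]

\begin{fact}\label{fact:avg}
If $\bar e(n)\geq\delta$, then at least $\frac\delta4(\log n-1)$ octaves contain some $\ell\leq n$ with $e_\ell\geq\delta/2$. If moreover $e'$ controls $e$ and $n\geq n_0$, then $\bar e'(n)\geq\delta''>0$. Here $n_0,\delta''$ depend only on $\delta$ and on the constants of the control.
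\end{fact}

\begin{proof}
An octave contributes at most $2$ to $\sum_{k\leq n}e_k/k$, and the terms with $e_k<\delta/2$ contribute at most $\frac\delta2(1+\log n)$. This gives the first claim. Pick one $\ell$ in each of the octaves found. Every $k$ lies in at most two of the windows $[\ell/(2L),\ell/L]$. For large $\ell$ the sum of $e'_k/k$ over the window is at least $\delta'/2$.
\end{proof}

\subsection{Estimates for the annealed walk}

The function $T$ is continuous, non-decreasing and unbounded. It satisfies $1\leq T(0)\leq1/\epsilon$, $\pp(|X_1|>x)\leq1/T(x)$, and $T(\lambda x)\leq\lambda^2T(x)$ for $\lambda\geq1$.

\begin{lem}
For $x\geq0$, $m\geq1$ and any bounded stopping time $\sigma$,
\begin{align}
 \sup_z\pp(z\leq S_m\leq z+x)&\leq C\sqrt{T(x)/m},\label{eq:conc}\\
 |\E\chi(X_1/x)|&\leq C/T(x)\qquad(x>0),\label{eq:mean}\\
 \pp\big(\max_{i\leq\sigma}|S_i|>x\big)&\leq C\,\E\sigma/T(x).\label{eq:max}
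\end{align}
\end{lem}

\begin{proof}
The case $x=0$ follows by taking limits, so let $x>0$. Let $X'$ be an independent copy of $X_1$. Esseen's inequality \cite{Es} bounds the left-hand side of \eqref{eq:conc} by an absolute constant times $(m\E\chi((X_1-X')/x)^2)^{-1/2}$. By (A1) we have $\pp(|X_1-X'|>t)\geq\epsilon\pp(|X_1|>t)$ for all $t\geq0$, and \eqref{eq:conc} follows.

For \eqref{eq:mean} let $\nu:=\E\chi(X_1/x)$ and $m:=\lfloor\epsilon T(x)/4\rfloor$. We may assume $m\geq1$. By the union bound and Chebyshev's inequality, with probability at least $1-\epsilon/2$ we have $\max_{i\leq m}|X_i|\leq x$ and $|S_m/x-m\nu|\leq1$. By (A1) this event meets both $\{S_m\geq0\}$ and $\{S_m<0\}$. Hence $|m\nu|\leq1$.

For \eqref{eq:max}, the probability that $|X_i|>x$ for some $i\leq\sigma$ is at most $\E\sigma/T(x)$. Outside this event, $S_i/x-i\nu$ coincides up to time $\sigma$ with the martingale $\sum_{j\leq i}(\chi(X_j/x)-\nu)$. The second moment of this martingale at time $\sigma$ is at most $\E\sigma/T(x)$. We conclude by Doob's inequality and the bound $\pp(\sigma|\nu|>1/2)\leq2|\nu|\E\sigma$.
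\end{proof}

We fix $c_*\in(0,1)$ small and put $y_s:=r_{\lfloor c_*s\rfloor}$. By (A1) and \eqref{eq:conc},
\begin{equation}\label{eq:levels}
 \pp(S_s\geq y_s)\geq\epsilon/2\quad\text{and}\quad T(y_s)\geq cs\qquad\text{for all }s\geq1.
\end{equation}

Let $u_n:=q_n(0)$, and $v(t):=1/u_{\lfloor t\rfloor}$ for $t\geq1$. Let $V$ be the renewal function of the strict descending ladder heights,
\[
 V(x):=1+\sum_{j\geq1}\pp\big(-x\leq S_j<\min_{i<j}S_i\big)\quad\text{for }x\geq0,\qquad V(x):=0\quad\text{for }x<0.
\]
It is non-decreasing and subadditive on $\R$. By (A1) the walk oscillates, so $V$ is harmonic \cite{BD,AGKV}: we have $\E V(x+X_1)=V(x)$ for $x\geq0$.

\begin{lem}\label{lem:V}
For $1\leq s\leq t$, $x\geq0$ and $m\geq1$,
\begin{gather}
 c(t/s)^\epsilon\leq v(t)/v(s)\leq C(t/s)^{1-\epsilon},\label{eq:v}\\
 c\,v(T(x))\leq V(x)\leq C\,v(T(x)),\qquad q_m(x)\leq CV(x)/v(m),\label{eq:V}\\
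 \E\big(V(S_m)/v(m)\big)^{1+\epsilon}\leq C,\qquad \E[V(X_1);X_1>x]\leq CV(x)/T(x).\label{eq:tail}
\end{gather}
If $T(x)\leq m$, then also
\begin{equation}\label{eq:moment}
 \E\Big[\Big(\frac{V(x+S_m)}{v(m)}\Big)^{1+\epsilon};\tau_x>m\Big]\leq C\frac{V(x)}{v(m)},\qquad q_m(x)\geq c\frac{V(x)}{v(m)}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating the Sparre Andersen identity $\sum_nu_nz^n=\exp(\sum_k\pp(S_k\geq0)z^k/k)$ gives $nu_n=\sum_{k=1}^n\pp(S_k\geq0)u_{n-k}$. With $U_n:=\sum_{j=0}^{n-1}u_j$ we get
\[
 \epsilon U_n\leq nu_n\leq(1-\epsilon)U_n.
\]
Thus $U_{n+1}/U_n$ lies between $1+\epsilon/n$ and $1+(1-\epsilon)/n$, and $v(n)$ is comparable to $n/U_n$. This yields \eqref{eq:v}.

By \eqref{eq:conc}, for $k=\lceil CT(x)\rceil$ we have $\pp(S_k\geq x)\geq\epsilon/2$. The Markov property and the FKG inequality give $u_m\geq u_{k+m}\geq\frac\epsilon2u_kq_m(x)$. Hence $q_m(x)\leq Cv(T(x))u_m$. Decomposing at the first time the minimum is attained gives $\liminf_mq_m(x)/u_m\geq V(x)$. Therefore $V(x)\leq Cv(T(x))$.

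For the reverse bound take $m=\lfloor cT(x)\rfloor$, which we may assume to be positive. By \eqref{eq:max}, $\pp(\tau_x>m)\geq3/4$. The $N$-th ladder epoch is a sum of $N$ copies of $\tau_0$. It exceeds $m$ with probability at most $N\E\min(\tau_0,m)/m\leq Nu_m/\epsilon$. Choosing $N=\lfloor\epsilon v(m)/4\rfloor$ we get $V(x)\geq(N+1)/2$. This proves \eqref{eq:V}.

By \eqref{eq:v} and \eqref{eq:V}, for $\lambda\geq C$ the inequality $V(z)>\lambda v(m)$ forces $T(z)>c\lambda^{1/(1-\epsilon)}m$. So \eqref{eq:max} gives
\[
 \pp\big(V(S_\sigma)>\lambda v(m)\big)\leq C\lambda^{-1/(1-\epsilon)}\E\sigma/m,\qquad\lambda\geq C.
\]
Note that $1+\epsilon<1/(1-\epsilon)$. Taking $\sigma=m$ and integrating, we get the first bound in \eqref{eq:tail}. Next take $\sigma=\min(\tau_x,m)$, for which $\E\sigma\leq CV(x)U_m\leq CmV(x)/v(m)$. Integrating again, and using \eqref{eq:V} and $V(x+S_m)\leq V(x)+V(S_m)$, we get the first bound in \eqref{eq:moment}. The second follows from it by H\"older's inequality, since $\E[V(x+S_m);\tau_x>m]=V(x)$.

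Finally, $V(z)\leq CV(x)(T(z)/T(x))^{1-\epsilon}$ for $z>x$, and $\pp(T(|X_1|)>t)\leq1/t$ for $t\geq T(0)$. One more integration gives the second bound in \eqref{eq:tail}.
\end{proof}

\subsection{A convex version of Spitzer's lemma}

Let $\mathfrak S_n$ be the symmetric group. For $\zeta\in\R^n$ and $\pi\in\mathfrak S_n$ set
\[
 M_\pi:=\max_{0\leq j\leq n}\sum_{i\leq j}\zeta_{\pi(i)},\qquad Z_\pi:=\sum_{\mathcal C\text{ cycle of }\pi}\Big(\sum_{i\in\mathcal C}\zeta_i\Big)^+.
\]
Spitzer's lemma \cite{Sp} states that these two families coincide as multisets. This corresponds to linear $\phi$ in the next statement.

\begin{lem}\label{lem:convex}
Let $(Y,\zeta_1,\ldots,\zeta_n)$ be any random vector. Let $f:\R\to[0,1]$ be monotone and $\phi:[0,1]\to(-\infty,+\infty]$ convex. Then
\[
 \sum_{\pi\in\mathfrak S_n}\phi\big(\E f(Y+M_\pi)\big)\leq\sum_{\pi\in\mathfrak S_n}\phi\big(\E f(Y+Z_\pi)\big).
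\]
\end{lem}

\begin{proof}
Replacing $f$ by $1-f$ and $\phi$ by $\phi(1-\cdot)$ if needed, we assume that $f$ is non-decreasing. We argue by induction, the case $n=1$ being trivial. Fix an ordering of $\zeta_1,\ldots,\zeta_{n-1}$, with partial sums $0=s_0,\ldots,s_{n-1}$ and maximum $M$. For $0\leq j\leq n$ let
\[
 F_j:=\max(s_0,\ldots,s_{j-1},s_j+\zeta_n,\ldots,s_{n-1}+\zeta_n).
\]
Thus $F_0=M+\zeta_n$ and $F_n=M$. For $0<j<n$, $F_j$ is the maximum of the walk whose $j$-th step is increased by $\zeta_n$. Put
\[
 \alpha_j:=\E[f(Y+F_j);\zeta_n\geq0],\qquad\beta_j:=\E[f(Y+F_j);\zeta_n<0].
\]
The sequence $\alpha$ is non-increasing and $\beta$ is non-decreasing.

Now insert $\zeta_n$ as a new step after the first $j$ steps, $0\leq j<n$. The resulting maximum is $F_j$ if $\zeta_n\geq0$, and $F_{j+1}$ otherwise. So these $n$ orderings contribute
\[
 \sum_{j=0}^{n-1}\phi(\alpha_j+\beta_{j+1})\leq\phi(\alpha_0+\beta_n)+\sum_{j=1}^{n-1}\phi(\alpha_j+\beta_j).
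\]
The inequality holds because, by convexity, pairing two sequences in opposite order minimizes such a sum. Moreover $\alpha_0+\beta_n=\E f(Y+\zeta_n^++M)$ and $\alpha_j+\beta_j=\E f(Y+F_j)$.

We sum over the orderings of $\zeta_1,\ldots,\zeta_{n-1}$ and apply the induction hypothesis $n$ times. We apply it once with $Y$ replaced by $Y+\zeta_n^+$, and once for each $i<n$ with $\zeta_i$ replaced by $\zeta_i+\zeta_n$. This produces the sum of $\phi(\E f(Y+Z_\pi))$ over permutations with $\pi(n)=n$ and with $\pi(i)=n$, respectively.
\end{proof}

Let $\pi$ be uniform on $\mathfrak S_n$ and independent of everything else. We write $\pp^{\mu,\pi}$ for the law given $\mu$ and $\pi$. For a set of indices $\mathcal C$ let $S_{\mathcal C}:=\sum_{i\in\mathcal C}X_i$ and $p_{\mathcal C}:=\pp^\mu(S_{\mathcal C}\geq0)$. We apply the lemma under $\pp^\mu$ with $Y=0$, $\zeta_i=-X_i$ and $f=1_{(-\infty,x]}$. As the environment is exchangeable, we obtain
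\begin{equation}\label{eq:convex}
 \E\phi(P_n(x))\leq\E\phi\Big(\pp^{\mu,\pi}\Big(\sum_{\mathcal C\text{ cycle of }\pi}S_{\mathcal C}^-\leq x\Big)\Big).
\end{equation}
For $x=0$ the last probability equals $\prod_{\mathcal C}p_{\mathcal C}$.

\section{Irrelevance of the disorder}\label{sec:irr}

In this section we assume (A2), and constants may depend on the supremum in it. Our aim is the following.

\begin{prop}\label{prop:irr}
If $\bar d(n)\to0$, then $P_n(0)\geq n^{-o(1)}u_n$ almost surely.
\end{prop}

Fix an integer $K\geq4$ and put $D(k):=\pp^\mu(\forall_{k\leq i\leq Kk}S_i\geq0)$. By the FKG inequality,
\begin{equation}\label{eq:product}
 P_n(0)\geq\prod_{j=0}^{J-1}D(K^j)\qquad\text{if }n\leq K^J.
\end{equation}
We first show that no factor is too small. We then show that a factor has the annealed order when the disorder on its scale is weak. We write $\|\cdot\|$ for the norm of $L^{3/2}(\pp)$. By H\"older's inequality, $\|Z1_A\|\leq(\E Z^2)^{1/2}\pp(A)^{1/6}$.

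\begin{lem}\label{lem:apriori}
We have $C_K:=\sup_k\|\log D(k)\|<+\infty$.
\end{lem}

\begin{proof}
We start by proving that, for $y\geq0$ and $m\geq1$,
\begin{equation}\label{eq:start}
 \|\log P_m(y)\|\leq C\big(1+\log^+(m/T(y))\big).
\end{equation}
Let $\mathcal C_1,\mathcal C_2,\ldots$ be the cycles of a uniform $\pi\in\mathfrak S_m$, ordered by their least elements and followed by empty sets. Let $m_i$ be the number of elements outside the first $i$ cycles. Then $\E m_i\leq2^{-i}m$, and given these cycles $\pi$ is uniform on the remaining elements.

Set $H_i:=\sum_{j>i}S_{\mathcal C_j}^-$. By Spitzer's lemma, given $m_i$, the annealed law of $H_i$ is that of $-\min_{j\leq m_i}S_j$. So \eqref{eq:max} gives $\pp(H_i>y)\leq C2^{-i}m/T(y)$. Let $I$ be the first $i\geq0$ with $\pp^{\mu,\pi}(H_i>y)\leq1/2$. By Markov's inequality and independence,
\[
 \pp(I>i)\leq C2^{-i}m/T(y),\qquad\pp^{\mu,\pi}(H_0\leq y)\geq\frac12\prod_{j\leq I}p_{\mathcal C_j}.
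\]
Assumption (A2) bounds $\E(\log p_{\mathcal C_j})^2$. Using \eqref{eq:convex} with $\phi(t)=(\log(1/t))^{3/2}$, we get
\[
 \|\log P_m(y)\|\leq\log2+C\sum_{j\geq1}\pp(I\geq j)^{1/6},
\]
which proves \eqref{eq:start}.

Next we find a height which the walk reaches at time $k$ at a bounded cost. Let $i_*:=\lfloor\log_2k\rfloor$. Inside $\{1,\ldots,k\}$ place consecutive blocks of lengths $s_i:=\lfloor2^{-i}k\rfloor$, $1\leq i\leq i_*$. Call block $i$ successful if the increment of $S$ over it is at least $y_{s_i}$ with quenched probability at least $\epsilon/4$. The blocks succeed independently, each with probability at least $\epsilon/4$ by \eqref{eq:levels}. Let $I'$ be the first successful block and $y:=y_{s_{I'}}$. If there is none, let $I':=i_*+1$ and $y:=0$. Then $I'$ has a geometric tail and $T(y)\geq c2^{-I'}k$.

For $i\leq i_*$ let $\mathcal A_i$ be the complement of block $i$ in $\{1,\ldots,k\}$, and let $\mathcal A_{i_*+1}:=\{1,\ldots,k\}$. On $\{I'=i\}$ we have $\pp^\mu(S_k\geq y)\geq\frac\epsilon4p_{\mathcal A_i}$. Hence
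\[
 \|\log\pp^\mu(S_k\geq y)\|\leq C+C\sum_i\pp(I'=i)^{1/6}\leq C.
\]
Finally, $D(k)$ is at least $\pp^\mu(S_k\geq y)$ times $P_{Kk}(y)$ computed in the environment $\{\mu_{k+i}\}_{i\geq1}$. This environment is independent of $y$, so \eqref{eq:start} concludes the proof.
\end{proof}

\begin{lem}\label{lem:quiet}
There is $c_0\in(0,1)$, independent of $K$, with the following property. For every $\theta>0$ there are $L,\delta>0$ such that, if $k$ is large and $d_s\leq\delta$ for some integer $s\in[k/(2L),k/L]$, then
\[
 \pp\big(D(k)<c_0v(k)/v(Kk)\big)\leq\theta.
\]
\end{lem}

\begin{proof}
Let $L\geq2$, $k':=s\lfloor k/s\rfloor$, $m:=s\lceil Kk/s\rceil$ and $z:=y_{k'}/2$. For large $k$ we have $ck\leq T(z)\leq m\leq2Kk$. Let $\mathcal A$ be the event that $S_i\geq z$ at all multiples $i$ of $s$ in $[k',m]$. By \eqref{eq:levels} and Lemma \ref{lem:V}, for a suitable $c_0$,
\[
 \pp(\mathcal A)\geq\pp(S_{k'}\geq2z)\,q_m(z)\geq3t,\qquad\text{where }t:=c_0v(k)/v(Kk)\geq c/K.
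\]

The event $\mathcal A$ is closed and increasing in the $m/s$ increments of $S$ over blocks of length $s$. Replace their quenched laws by the annealed law, one block at a time. When the other increments are fixed, $\mathcal A$ is either empty, or certain, or requires the current increment to lie in a closed half-line. The laws of the other increments are independent of the environment in the current block. Each replacement therefore costs at most $d_s$ in $L^1$, and
\[
 \E|\pp^\mu(\mathcal A)-\pp(\mathcal A)|\leq(m/s)\,d_s\leq4KL\delta.
\]

Let $\mathcal B$ be the event that in one of these blocks the walk starts at or above $z$, becomes negative, and ends at or above $z$. By \eqref{eq:max} and the strong Markov property,
\[
 \pp(\mathcal B)\leq(m/s)\,(Cs/T(z))^2\leq CK/L.
\]
We have $D(k)\geq\pp^\mu(\mathcal A)-\pp^\mu(\mathcal B)$. By Markov's inequality, $\pp(D(k)<t)\leq CK^2(L\delta+1/L)$. We choose first $L$ and then $\delta$.
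\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irr}]
Put
\[
 Y_j:=\log^+\frac{v(K^j)}{v(K^{j+1})D(K^j)},
\]
so that $\|Y_j\|\leq C_K$. Fix $\theta$ and take $L,\delta$ from Lemma \ref{lem:quiet}. When the lemma applies to $k=K^j$, we have $\E Y_j\leq\log(1/c_0)+C_K\theta^{1/3}$. For any other large $j$, the sum of $d_s/s$ over $s\in[K^j/(2L),K^j/L]$ is at least $\delta/2$. Since $\bar d(n)\to0$, such $j$ have density zero. As $\theta$ is arbitrary,
\begin{equation}\label{eq:meanY}
 \limsup_{J\to+\infty}\frac1J\sum_{j<J}\E Y_j\leq\log(1/c_0).
\end{equation}

To obtain an almost sure bound we use symmetry, in the spirit of \cite{DKS}. Let $Z_j:=\min(Y_j,j)$. Then $\Var Z_j\leq C_K^{3/2}\sqrt j$, and a.s.\ $Z_j=Y_j$ for large $j$. The variable $Z_j$ depends on $\mu_1,\ldots,\mu_{K^{j+1}}$ and is symmetric in the first $K^j$ of them. For $i<j$, split these $K^j$ variables into groups of size $K^{i+1}$. The conditional expectations of $Z_j-\E Z_j$ given the groups are projections on orthogonal subspaces, and they have equal norms. By Bessel's inequality, $\Var\E(Z_j|\mu_1,\ldots,\mu_{K^{i+1}})\leq K^{i+1-j}\Var Z_j$. Hence
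\[
 |\operatorname{Cov}(Z_i,Z_j)|\leq K^{(i+1-j)/2}\sqrt{\Var Z_i\Var Z_j},\qquad\Var\sum_{j<J}Z_j=O(J^{3/2}).
\]
Apply Chebyshev's inequality and the Borel--Cantelli lemma along $J=1^4,2^4,3^4,\ldots$. As $Z_j\geq0$, it follows that \eqref{eq:meanY} holds almost surely with $Y_j$ in place of $\E Y_j$.

For $K^{J-1}<n\leq K^J$, inequality \eqref{eq:product} gives $-\log P_n(0)\leq\log v(K^J)+\sum_{j<J}Y_j$. By \eqref{eq:v} we conclude that
\[
 \limsup_{n\to+\infty}\frac{\log(u_n/P_n(0))}{\log n}\leq\frac{\log(1/c_0)}{\log K}\quad\text{a.s.}
\]
It remains to let $K\to+\infty$.
\end{proof}

\section{Relevance of the disorder}\label{sec:rel}

Here we assume only (A1). We fix $\delta>0$, on which constants may now depend, and call an integer $\ell$ \emph{noisy} if $g_\ell\geq\delta/2$. For $k<m$, let $\mathcal N(k,m)$ be the number of octaves inside $[k,m]$ which contain a noisy integer. All thresholds in this section are uniform over the environments satisfying (A1) with a given $\epsilon$.

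\begin{prop}\label{prop:rel}
Inequality \eqref{eq:gap} holds whenever $\bar g(n)\geq\delta$.
\end{prop}

The proof has three steps. On each noisy scale we find events of the environment whose probability is changed by conditioning the walk to survive. We deduce that many such scales make the conditioned environment almost singular to the original one. Finally, a coarse-graining turns this into polynomial decay.

\subsection{The environment of the conditioned walk}

Let $\qq_x$ be the law with density $V(x+S_n)1_{\tau_x>n}/V(x)$ with respect to $\pp$ on each $\F_n$. Its expectation is also denoted by $\qq_x$, and we write $Y_k:=x+S_k$. By \eqref{eq:V} and \eqref{eq:moment},
\begin{equation}\label{eq:Q}
 \qq_x\big[(V(Y_k)/v(k))^\epsilon\big]\leq C,\qquad\qq_x\big[v(k)/V(Y_k)\big]\leq C\qquad\text{if }T(x)\leq k.
\end{equation}

A \emph{trial} consists of an interval $(k,k+s]$ and an event $G\in\sigma(\mu_{k+1},\ldots,\mu_{k+s})$ with $\pp(G)>0$. Its likelihood ratio is $\psi:=\qq_x(G|\F_k)/\pp(G)$. Fix $\theta\in(0,1)$. For $\eta\neq0$, we say that the trial has \emph{type} $\eta$ if
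\begin{equation}\label{eq:type}
 \qq_x\Big[\Big(1-\frac{\psi-1}{\eta}\Big)^+\Big]\leq\theta\qquad\text{whenever }T(x)\leq k.
\end{equation}
Up to a small error, this means $\psi\geq1+\eta$ if $\eta>0$, and $\psi\leq1+\eta$ if $\eta<0$. We first give a sufficient condition for a negative type.

\begin{lem}\label{lem:hinder}
Let $\eta,\lambda\in(0,1]$, and let $\kappa>0$ be small enough in terms of $\epsilon,\theta,\eta,\lambda$. Suppose that $T(R)\geq\lambda\ell$ and $k\leq3\kappa\ell$. Write $\Delta:=S_{k+s}-S_k$. If on $G$ we have
\[
 \pp^\mu(\Delta<-R)\geq\eta\quad\text{and}\quad\E^\mu V(\Delta)\leq\kappa v(k),
\]
then the trial has type $-\eta$.
\end{lem}

\begin{proof}
For $y\geq0$ we have $V(y+\Delta)\leq V(y)1_{\Delta\geq-y}+V(\Delta)$. Therefore
\[
 \psi\leq1-\eta+1_{Y_k>R}+\kappa v(k)/V(Y_k).
\]
By \eqref{eq:Q} and Lemma \ref{lem:V},
\[
 \qq_x[(\psi-1+\eta)^+]\leq C(v(k)/V(R))^\epsilon+C\kappa\leq C(\kappa/\lambda)^{\epsilon^2}+C\kappa.
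\]
This is at most $\theta\eta$ for small $\kappa$.
\end{proof}

\begin{lem}\label{lem:trials}
There exist $\Lambda>1$ and $\eta_0\in(0,1)$, depending on $\epsilon,\delta,\theta$, such that every noisy $\ell\geq\Lambda$ admits a family of trials with the following properties. Their intervals are disjoint and contained in $[\ell/\Lambda,\ell]$. Their probabilities sum to at least $1/\Lambda$. They have a common type $\eta\in\{1,-1/2,-\eta_0\}$.
\end{lem}

\begin{proof}
Let $R:=r_\ell$ and
\[
 a_i:=\E^\mu\chi(X_i/R),\qquad b_i:=\E^\mu[\chi(X_i/R)^2],\qquad e_i:=b_i+\frac{\E^\mu[V(X_i);X_i>R]}{V(R)}.
\]
We have $a_i^2\leq b_i\leq1$. By \eqref{eq:mean}, \eqref{eq:tail} and the definitions,
\[
 \E b_1=1/\ell,\qquad|\E a_1|\leq C/\ell,\qquad\E e_1\leq C/\ell,\qquad\E(a_1^2+b_1^2)\geq\delta/(2\ell).
\]
We distinguish two cases by a threshold $\omega\in(0,1)$, which is fixed in the first one. Throughout, $\ell$ is large compared with all the constants chosen.

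\medskip\noindent\emph{Case 1 (random drift): $\pp(b_1>\omega)<\omega/\ell$.} Then $\E b_1^2\leq2\omega/\ell$ and $\E|a_1|^3\leq2\sqrt\omega/\ell$. If $\omega\leq\delta/16$, it follows that $\Var a_1\geq\delta/(4\ell)$.

Take $\kappa\leq1/4$ from Lemma \ref{lem:hinder} for $\eta=1/2$ and $\lambda=1$, and let $k:=\lceil\kappa\ell\rceil$. We now choose, in this order, $L$ large, $N$ large and $\omega$ small. After time $k$ place $N$ consecutive blocks of length $s':=\lfloor\ell/(LN)\rfloor$, and let $s:=Ns'$. Let $G$ be the event that in every block
\begin{equation}\label{eq:block}
 \sum a_i\leq-\tfrac12\sqrt{s'\Var a_1}\qquad\text{and}\qquad\sum e_i\leq20s'\E e_1.
\end{equation}
For $L$ large, $s'|\E a_1|\leq\frac12\sqrt{s'\Var a_1}$. The Berry--Esseen error for the sum of the $a_i$ over a block is at most $C\sqrt{\omega LN}$. A standard normal variable is below $-1$ with probability more than $0.15$. So for small $\omega$ the first inequality in \eqref{eq:block} has probability at least $1/10$. The second fails with probability at most $1/20$. Thus $\pp(G)\geq20^{-N}$. On $G$, summing over the whole interval $(k,k+s]$ and taking $N$ large,
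\[
 \sum a_i\leq-c\sqrt{N/L}\leq-2,\qquad\sum e_i\leq C/L.
\]

We check the conditions of Lemma \ref{lem:hinder}. Let $U:=\sum(\chi(X_i/R)-a_i)$, so that $\E^\mu U^2\leq\sum b_i$. On $G$,
\[
 \Delta\leq R(U-2)+\sum X_i1_{X_i>R}.
\]
In particular $\Delta<-R$ unless $U\geq1$ or some $X_i$ exceeds $R$. Hence $\pp^\mu(\Delta<-R)\geq1-2\sum b_i\geq1/2$ for $L$ large. Subadditivity gives $V(R(U-2))\leq U^2V(R)$, and then
\[
 \E^\mu V(\Delta)\leq V(R)\sum e_i\leq\frac{CV(R)}{L}\leq\frac{Cv(k)}{\kappa L}\leq\kappa v(k),
\]
provided $L\geq C/\kappa^2$. So this single trial has type $-1/2$.

\medskip\noindent\emph{Case 2 (predictable jumps): $\pp(b_1>\omega)\geq\omega/\ell$.} Let $R':=R\sqrt{\omega/2}$, $\eta_0:=\omega/4$ and $\lambda:=\omega/2$. Then $T(R')\geq\lambda\ell$, and $b_i>\omega$ implies $\pp^\mu(|X_i|>R')\geq2\eta_0$. Take a new $\kappa\leq1/4$ as in Lemma \ref{lem:hinder} for $\eta_0$ and $\lambda$. Put $k_1:=\lceil\kappa\ell\rceil$ and $h:=\kappa v(k_1)$. Decreasing $\kappa$ if needed, we have $h\leq\eta_0V(R')$ by Lemma \ref{lem:V}. Define
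\[
 G_i^+:=\{\E^\mu V(X_i)>h\},\qquad G_i^-:=\{b_i>\omega\}\setminus G_i^+.
\]
One of these two events has probability at least $\omega/(2\ell)$.

Suppose it is $G_i^-$. On this event $\pp^\mu(X_i>R')\leq h/V(R')\leq\eta_0$, so $\pp^\mu(X_i<-R')\geq\eta_0$. By Lemma \ref{lem:hinder}, the one-step trials $G^-_{k+1}$ with $k_1\leq k<2k_1$ have type $-\eta_0$. Their probabilities sum to at least $\kappa\omega/2$.

Suppose it is $G_i^+$. We then test at earlier times, when the walk is lower. Let $k_2:=\lceil\kappa'\ell\rceil$ and use the one-step trials $G^+_{k+1}$ with $k_2\leq k<2k_2$. As $V(y+X_i)\geq V(X_i)$ for $y\geq0$, we have $\psi\geq h/V(Y_k)$. By \eqref{eq:Q},
\[
 \qq_x[(2-\psi)^+]\leq2\qq_x(V(Y_k)>h/2)\leq C\Big(\frac{v(2k_2)}{\kappa v(k_1)}\Big)^\epsilon.
\]
By \eqref{eq:v} this is at most $\theta$ for $\kappa'$ small. These trials have type $1$, and their probabilities sum to at least $\kappa'\omega/2$.

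In all cases the claim follows by taking $\Lambda$ large.
\end{proof}

The density of $(\mu_1,\ldots,\mu_m)$ under $\qq_x$ with respect to $\pp$ is
\[
 \mathcal M_m(x):=\E^\mu[V(x+S_m);\tau_x>m]/V(x).
\]

\begin{lem}\label{lem:singular}
For every $\theta\in(0,1)$ there is $J$ such that $\E\sqrt{\mathcal M_m(x)}\leq\sqrt{6\theta}$ whenever $T(x)\leq k$ and $\mathcal N(k,m)\geq J$.
\end{lem}

\begin{proof}
Select noisy integers in $[\Lambda k,m]$ with consecutive ratios larger than $\Lambda$, and keep those whose trials have the most frequent type $\eta$. We obtain trials $G_1,G_2,\ldots$ of type $\eta$, ordered in time, with disjoint intervals inside $[k,m]$. The sum $\Pi:=\sum_i\pp(G_i)$ is as large as we wish when $J$ is large. Set
\[
 N:=\sum_i1_{G_i},\qquad A:=\sum_i\pp(G_i)\psi_i,\qquad\mathcal H:=\{(N-\Pi)/\eta\geq\Pi/4\}.
\]
Under $\pp$ the trials are independent, so $\pp(\mathcal H)\leq16/(\eta^2\Pi)$.

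By \eqref{eq:type} and Markov's inequality, the event $\mathcal E:=\{(A-\Pi)/\eta\geq\Pi/2\}$ satisfies $\qq_x(\mathcal E^c)\leq2\theta$. Under $\qq_x$ the partial sums of $1_{G_i}-\pp(G_i)\psi_i$ form a martingale. Stop it once the partial sum of $\pp(G_i)\psi_i$ reaches $3\Pi/2$. Its final value then has second moment at most $3\Pi/2+1$.

On $\mathcal E\cap\mathcal H^c$ this value has modulus at least $|\eta|\Pi/4$. Indeed, if $\eta=1$ the level $3\Pi/2$ is reached while $N<5\Pi/4$. If $\eta<0$ the level is not reached and $N-A\geq|\eta|\Pi/4$. By Chebyshev's inequality, $\qq_x(\mathcal H^c)\leq2\theta+C/(\eta^2\Pi)$ when $\Pi\geq1$.

The event $\mathcal H$ depends only on $\mu_1,\ldots,\mu_m$. So for large $J$,
\[
 \E\min(1,\mathcal M_m(x))\leq\pp(\mathcal H)+\qq_x(\mathcal H^c)\leq3\theta.
\]
Since $\E\max(1,\mathcal M_m(x))\leq2$, the Cauchy--Schwarz inequality concludes the proof.
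\end{proof}

\subsection{Proof of Proposition \ref{prop:rel}}

We cannot iterate Lemma \ref{lem:singular} directly, because one large jump may lift the walk above many scales. We therefore penalize high positions with the weight
\[
 w_m(x):=\max\big(1,V(x)/v(m)\big)^{1+\epsilon/2}.
\]
For powers of two $k<m$ define
\[
 \Phi(x):=\E^\mu[w_m(x+S_m);\tau_x>m],\qquad\Gamma(k,m):=\frac{v(m)}{v(k)}\sup_{x\geq0}\frac{\Phi(x)}{w_k(x)}.
\]

\begin{lem}\label{lem:contract}
There is $J'$ such that $\E\sqrt{\Gamma(k,m)}\leq1/2$ whenever $\mathcal N(k,m)\geq J'$.
\end{lem}

\begin{proof}
Write $m=2^{i_1}k$, so that $i_1\geq J'$. Let $i_0<J'$ be a large constant with $2^{i_0}>1/\epsilon$. Put $x_i:=r_{2^ik}$ for $i_0\leq i\leq i_1$.

We first treat high starting points. The functions $\Phi$ and $w_k$ are non-decreasing, and $\E\Phi(x_i)\leq CV(x_i)/v(m)$ by \eqref{eq:V} and \eqref{eq:moment}. Hence, for $i_0<i\leq i_1$,
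\[
 \frac{v(m)}{v(k)}\,\E\sup_{x_{i-1}<x\leq x_i}\frac{\Phi(x)}{w_k(x)}\leq C\Big(\frac{v(2^ik)}{v(k)}\Big)^{-\epsilon/2}\leq C2^{-i\epsilon^2/2}.
\]
For $x>x_{i_1}$ we have $V(x)\geq cv(m)$. By subadditivity,
\[
 w_m(x+S_m)\leq Cw_m(x)w_m(S_m)\leq C\big(v(k)/v(m)\big)^{1+\epsilon/2}w_k(x)\,w_m(S_m).
\]
By \eqref{eq:tail}, these points contribute at most $C2^{-i_1\epsilon^2/2}$ to $\E\Gamma(k,m)$. Summing, and writing from now on $x:=x_{i_0}$, we get
\[
 \Gamma(k,m)\leq\Gamma'+C2^{i_0}\frac{v(m)}{V(x)}\Phi(x),\qquad\text{with }\Gamma'\geq0,\ \E\Gamma'\leq C2^{-i_0\epsilon^2/2}.
\]

Next we compare $\Phi(x)$ with $\mathcal M_m(x)$. Let $Z:=V(x+S_m)/v(m)$ and let $L$ be large. If $1/L\leq Z\leq L$, then $w_m(x+S_m)\leq LZ$. By \eqref{eq:moment}, the event $\{Z>L\}$ contributes at most $CL^{-\epsilon/2}V(x)/v(m)$ to $\E\Phi(x)$. On $\{Z<1/L,\tau_x>m\}$ we have $T(x+S_m)\leq Cm/L$ by Lemma \ref{lem:V}. By the Markov property at time $m/2$ and \eqref{eq:conc}, this event has probability at most $CL^{-1/2}q_{m/2}(x)\leq CL^{-1/2}V(x)/v(m)$. Therefore
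\[
 \frac{v(m)}{V(x)}\Phi(x)\leq L\mathcal M_m(x)+\Gamma'',\qquad\text{with }\Gamma''\geq0,\ \E\Gamma''\leq CL^{-\epsilon/2}.
\]

Let $J':=J+i_0$ with $J$ from Lemma \ref{lem:singular}. That lemma applies with $2^{i_0}k$ in place of $k$, and gives
\[
 \E\sqrt{\Gamma(k,m)}\leq C2^{-i_0\epsilon^2/4}+C2^{i_0/2}\big(L^{-\epsilon/4}+\sqrt{L\theta}\big).
\]
We choose $i_0$, then $L$, then $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rel}]
Let $m$ be the largest power of two not exceeding $n/2$, and let $j:=\lfloor\mathcal N(1,m)/J'\rfloor$. By Fact \ref{fact:avg}, $j\geq c\log n-C$. We may assume $j\geq1$, as the left-hand side of \eqref{eq:gap} is at most $1$. Choose powers of two $1=m_0<m_1<\dots<m_j=m$ with $\mathcal N(m_{i-1},m_i)\geq J'$ for every $i$.

Cut time into consecutive blocks of lengths $m_1,\ldots,m_j$. Their total length is at most $n$. Let $\Gamma_i$ be $\Gamma(m_{i-1},m_i)$ computed in the environment of the $i$-th block. These variables are independent. Using $w_m\geq1$ and the Markov property under $\pp^\mu$, we get
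\[
 P_n(x)\leq w_1(x)\prod_{i=1}^j\frac{v(m_{i-1})}{v(m_i)}\Gamma_i\leq CT(x)\,u_n\prod_{i=1}^j\Gamma_i.
\]
As $u_n\leq q_n(x)$, Lemma \ref{lem:contract} yields $\E\sqrt{P_n(x)/q_n(x)}\leq C\sqrt{T(x)}\,2^{-j}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:gap} and \ref{thm:wall}}\label{sec:proofs}

It remains to compare our measures of disorder.

\begin{lem}\label{lem:gd}
The sequence $g$ controls $d$, with constants depending only on $\epsilon$ and $\delta$.
\end{lem}

\begin{proof}
Let $d_\ell\geq\delta$, and choose $z$ with $\E|\pp^\mu(S_\ell\geq z)-\pp(S_\ell\geq z)|\geq3\delta/4$. Let $k\in[\ell/(2L),\ell/L]$ and $R:=r_k$. By \eqref{eq:conc} we can fix $L$ so that $\pp(z-R\leq S_\ell\leq z)\leq\delta/8$ for large $\ell$.

Take a smooth $f$ with $1_{[z,+\infty)}\leq f\leq1_{[z-R,+\infty)}$, $|f'|\leq C/R$ and $|f''|\leq C/R^2$. Then $F:=\E^\mu f(S_\ell)$ satisfies $\E|F-\E F|\geq\delta/2$. For all real $y,t$,
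\[
 |f(y+t)-f(y)-Rf'(y)\chi(t/R)|\leq C\chi(t/R)^2.
\]
The variable $F_i:=\E^\mu f(S_\ell-X_i)$ does not depend on $\mu_i$, and the last display gives
\[
 |F-F_i|\leq C\big|\E^\mu\chi(X_i/R)\big|+C\,\E^\mu[\chi(X_i/R)^2].
\]
By the Efron--Stein inequality, $\delta^2/4\leq\Var F\leq\sum_{i\leq\ell}\E(F-F_i)^2\leq C\ell g_k/k\leq CLg_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Combine Proposition \ref{prop:rel}, Lemma \ref{lem:gd} and Fact \ref{fact:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (ii) fails, Theorem \ref{thm:gap} shows that along a subsequence $P_n(x)\leq n^{-c}q_n(x)$ with probability tending to one. So (i) implies (ii). By Lemma \ref{lem:gd} and Fact \ref{fact:avg}, (ii) implies (iii).

Assume (iii). Since $P_n(x)\geq P_n(0)$ and $u_n\leq q_n(x)\leq CV(x)u_n$, the lower bound in (i) follows from Proposition \ref{prop:irr}. The upper bound holds under (A1) alone. Along powers of two it follows from Markov's inequality and the Borel--Cantelli lemma. It extends to all $n$ by monotonicity and \eqref{eq:v}.
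\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
As $\Var p_k\leq d_k$, the ``only if'' part follows from Theorem \ref{thm:gap}. For the converse, by Theorem \ref{thm:main} and Fact \ref{fact:avg} it suffices to show that $\{\Var p_k\}$ controls $d$.

Let $W'$ be an independent copy of $W$ and $\tilde W:=W-W'$. Let $\ell$ be large with $d_\ell\geq\delta$. By \eqref{eq:conc}, for a small $\lambda=\lambda(\epsilon,\delta)$ and $R:=r_{\lfloor\lambda\ell\rfloor}$ we have $\sup_z\pp(|S_\ell-z|\leq R)\leq\delta/2$. Comparing $B_\ell-W_\ell$ with $B_\ell-W'_\ell$ gives $d_\ell\leq\pp(|\tilde W_\ell|>R)+\delta/2$. Thus
\begin{equation}\label{eq:spread}
 \pp(|\tilde W_\ell|>R)\geq\delta/2.
\end{equation}

By \eqref{eq:max} we can fix $L$ such that $\pp(|S_k|>R/2)\leq\epsilon/4$ for $k\in[\ell/(2L),\ell/L]$. By Fubini's theorem there is $w\in\R$ with $\pp(|B_k-w|>R/2)\leq\epsilon/4$. On $\{|W_k-w|>R/2\}$ we then have $p_k\leq\epsilon/4$ or $p_k\geq1-\epsilon/4$, so $|p_k-\E p_k|\geq3\epsilon/4$. Hence
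\[
 \pp(|\tilde W_k|>R)\leq2\pp(|W_k-w|>R/2)\leq4\epsilon^{-2}\Var p_k.
\]

Suppose that $\Var p_k\to0$ along a sequence of such pairs $(\ell,k)$ with $\ell\to+\infty$. Then $\tilde W_k/R$ is tight, and its limit laws are symmetric and supported in $[-1,1]$. They are limits of sums of $k\to+\infty$ i.i.d.\ terms, hence infinitely divisible \cite[XVII.1]{Fe}. An infinitely divisible law with bounded support is a point mass, so $\tilde W_k/R\to0$ in probability.

Let $\varphi\geq0$ be the characteristic function of $\tilde W_1$. For every $t$ we get $1\geq\varphi(t/R)^\ell\geq(\varphi(t/R)^k)^{2L}\to1$. Thus $\tilde W_\ell/R\to0$ in probability, which contradicts \eqref{eq:spread}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:copies}]
Each $p_k$ is uniform on $[0,1]$. So (A1) holds with $\epsilon=1/2$, and $d_k\geq1/4$. Theorem \ref{thm:gap} gives $\pp(P_n(0)\geq n^{-c}u_n)\leq Cn^{-c/2}$ with universal constants. The Borel--Cantelli lemma along powers of two and monotonicity give the upper bound, after decreasing $c$.

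For the lower bound take $t\in(0,1)$ and $z:=\E p_k^{-t}=1/(1-t)$. By \eqref{eq:convex},
\begin{equation}\label{eq:negative}
 \E P_n(0)^{-t}\leq\E z^{\#\{\text{cycles of }\pi\}}=\prod_{k=1}^n\Big(1+\frac{z-1}k\Big)\leq(\mathrm{e}n)^{z-1}.
\end{equation}
The same Borel--Cantelli argument gives $P_n(0)\geq n^{-(z-1)/t-o(1)}$ a.s., and $(z-1)/t\to1$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
By symmetry $p_k\geq1/2$, which gives (A2). Also $\pp(S_k\geq0)=(1+\pp(S_k=0))/2\to1/2$, which gives (A1) and $u_n=n^{-1/2+o(1)}$. The upper bound was obtained in the proof of Theorem \ref{thm:main}. Inequality \eqref{eq:negative} holds with $z=2^t$, and $(2^t-1)/t\to\log2$. This gives the lower bound.

For weighted signs we have $g_k=\E\chi(\xi_1/r_k)^4/\E\chi(\xi_1/r_k)^2$. In the domain of attraction of the normal law, $\pp(\xi_1>\lambda r)=o(\E\chi(\xi_1/r)^2)$ as $r\to+\infty$, for every $\lambda>0$. Since $\chi(y)^4\leq\lambda^2\chi(y)^2+1_{|y|>\lambda}$, we get $g_k\to0$, and Theorem \ref{thm:main} applies. In the regularly varying case, Karamata's theorem gives $g_k\to(4-2\alpha)/(4-\alpha)>0$. We conclude from Theorem \ref{thm:gap} as in the previous proof.
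\end{proof}

\section{Discussion and Open Questions}\label{sec:open}

We close with three questions which our results leave open.
\begin{itemize}
\item In the relevant case we prove a polynomial gap, but not the convergence of $\log P_n/\log n$. Without regularity of the tails we do not expect a limit. It is natural to ask whether $\log P_n/\E\log P_n\to1$ almost surely under (A1) and (A2).
\item Theorem \ref{thm:main} concerns exponents. A finer question is when $P_n(x)/q_n(x)$ stays bounded away from zero. We expect a summability condition in place of (ii).
\item The constant in Corollary \ref{cor:copies} given by our proof is very small. It would be interesting to find the optimal one, and to decide which step law is the least affected by freezing the wall.
\end{itemize}

\end{document}
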